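\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amssymb,amsmath,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\mst}{\mathrm{mst}}
\newcommand{\len}{\mathrm{len}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\df}{\mathrm{def}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Net}{\mathcal{N}}

\title{One Deletion per Arrival for Online Steiner Forest}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the online Steiner forest problem, pairs of points of a metric space arrive one at a time, and one maintains a cheap set of edges that connects every pair seen so far. For Steiner \emph{trees}, Gu, Gupta and Kumar obtained a constant competitive ratio with one swap per arrival. For forests, the known constant-competitive algorithm makes $O(\log n)$ changes per arrival, and only on average. In this paper we determine which part of the theorem for trees survives. We give a deterministic polynomial-time algorithm that is constant-competitive and deletes \emph{at most one edge at each arrival}. Its analysis follows the idea behind elder-rule-staircodes: we view the purchases as a clustering indexed by time and scale, and study that clustering along increasing curves. Furthermore, we show that insertions cannot be limited in the same way. Even on the real line, every deterministic constant-competitive algorithm must change $n^{\Omega(1)}$ edges at a single arrival of some sequence of at most $n$ pairs.
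\end{abstract}

\section{Introduction}

A Steiner forest for a list of pairs in a metric space is a set of edges that connects the two points of each pair. When $n$ pairs arrive online and edges are bought irrevocably, the best competitive ratio is $\Theta(\log n)$ \cite{BC,IW}. Imase and Waxman \cite{IW} asked how much is gained if a few purchases may be undone. For Steiner trees, where all pairs share a root, a constant ratio is possible with a constant number of changes per arrival on average \cite{MSVW}. Gu, Gupta and Kumar \cite{GGK} removed the averaging: it suffices to attach each new point and swap one edge.

Forests have been more resistant. Gupta and Kumar \cite[Section 6]{GK14} asked for analogous results for Steiner forest, noting that even amortized bounds were missing; see also \cite{Gross}. The first progress is due to Long, Mahabadi, Sarkar and Tarnawski \cite{LMST}, who obtain a constant ratio with $O(n\log n)$ changes in total. The obstacle is that the cheapest way to serve one pair may pass through many earlier components. One arrival can then cause many purchases, and a few more arrivals can make all of them useless. This is especially harmful when the number of deletions is limited at \emph{every} arrival.

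\paragraph{Our contributions.} We settle whether the worst-case theorem of \cite{GGK} extends to forests. For deletions it does.

\begin{theorem}[One deletion suffices]\label{thm:upper}
There is a deterministic polynomial-time $O(1)$-competitive algorithm for online Steiner forest that deletes at most one edge per arrival. It inserts $O(n)$ edges during the first $n$ arrivals.
\end{theorem}

For swaps it does not, so the algorithm has to insert edges in bursts.

\begin{theorem}[Few swaps do not suffice]\label{thm:lower}
For every integer $C\ge2$ there is $T=2^{O(C\log C)}$ with the following property. For any integer $r\ge1$, no deterministic algorithm that makes at most $r$ insertions and $r$ deletions per arrival is $C$-competitive on all sequences of at most $(128T(r+C))^{2T}$ pairs on the real line.
\end{theorem}

Hence a constant ratio requires $r=n^{\Omega(1)}$, and polylogarithmic $r$ forces the ratio $\Omega(\log\log n/\log\log\log n)$. Pairs never depart in either theorem.

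Our starting point is the work of Cai, Kim, M\'emoli and Wang \cite{CKMW}. They study clusterings that are monotone in two parameters by restricting them to lines of positive slope, and they use the elder rule to assign each merge to a point. We use this viewpoint, though none of their algebraic results, with time and edge length as the parameters. We show that the edges met along any increasing curve in this plane cost $O(\OPT)$ (Lemma \ref{lem:fiber}). Deleting the longest useless edge first singles out one such curve, and an elder-rule count (Lemma \ref{lem:contacts}) controls the purchases made beyond it.

\paragraph{More on related work.} Several ingredients have antecedents. Deferring repairs and doing them at the highest scale first is the strategy of \cite{GGK}. Keeping the edges of each scale acyclic on a net goes back to \cite{BC}; see also \cite{Umboh}. Comparing an algorithm with a coarsened optimum is used in \cite{GK15}. The width potential and reroutings through other components appear in \cite{Gross}. We add a triangle-perimeter term to that potential, which lets us recognize online which components are safe to pass through.

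\paragraph{Outline.} Section \ref{sec:prelim} fixes the model and recalls staircodes. Section \ref{sec:classes} identifies the terminals through which a pair may be routed. Section \ref{sec:requests} describes the algorithm, and Section \ref{sec:fibers} bounds its cost. Section \ref{sec:lower} proves Theorem \ref{thm:lower}. Section \ref{sec:comp} bounds insertions and running time, and Section \ref{sec:disc} lists open problems. Two proofs are deferred to the appendix.

\section{Preliminaries}\label{sec:prelim}

Section \ref{sec:model} sets up the online problem, and Section \ref{sec:stair} recalls what we need from \cite{CKMW}.

\subsection{Online Steiner forest}\label{sec:model}

We use the model of \cite{LMST}. In step $t$ a pair of distinct points $u_t,v_t$ arrives, together with all distances $d$ among the set $X_t$ of \emph{terminals} seen so far. A terminal may belong to several pairs. The algorithm outputs a set $F_t$ of edges on $X_t$, not necessarily acyclic, that connects each of the first $t$ pairs; $F_0=\emptyset$. An edge $e=pq$ has length $|e|=d(p,q)$, and $w(E)$ is the total length of a set $E$. Let $\OPT_t$ be the least length of a feasible set. Allowing non-terminal vertices would change it by a factor of at most $2$. The algorithm is \emph{$C$-competitive} if $w(F_t)\le C\cdot\OPT_t$ for all $t$.

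An edge has \emph{level} $i\in\mathbb Z$ if $2^i\le|e|<2^{i+1}$. We write $E_{<\tau}$ for the edges of $E$ shorter than $\tau$. For a set $A$ of terminals, $\mst(A)$ is the length of a minimum spanning tree. The \emph{width} $\omega(A)$ is the largest distance between the two points of a pair that has arrived and lies in $A$. Powers of two may have negative exponents, and all implied constants are absolute.

\subsection{Bipersistence treegrams and staircodes}\label{sec:stair}

Let $e_1,e_2,\ldots$ be a sequence of edges on a finite set $X$. Let $\Theta(m,\eps)$ be the partition of $X$ into the components of $\{e_1,\ldots,e_m\}_{<\eps}$. It becomes coarser as either parameter grows, so it is a \emph{bipersistence treegram} \cite{CKMW}. Given a total order on $X$, the \emph{staircode} of $x$ is
\[I_x:=\{(m,\eps): x\text{ is the first element of its block in }\Theta(m,\eps)\}.\]
This set is closed under decreasing either parameter.

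\begin{lemma}[Elder rule]\label{lem:elder}
Fix $\eps$ and $Z\subseteq X$. At most $|Z|$ of the edges $e_m$ shorter than $\eps$ join two blocks of $\Theta(m-1,\eps)$ that both meet $Z$.
\end{lemma}
\begin{proof}
Put $Z$ first in the order. At each such edge, the horizontal line at height $\eps$ leaves $I_x$ for some $x\in Z$, and it never returns to $I_x$.
\end{proof}

\section{Safe classes of terminals}\label{sec:classes}

\paragraph{Shadows.} For a walk $W=(z_0,\ldots,z_m)$ on the terminals and an edge set $E$, let $\len(W)$ be its length and $\gap_E(W)$ the total length of its steps outside $E$. Its \emph{defect} is
\[\df_E(W):=\len(W)+\gap_E(W)-d(z_0,z_m).\]
Let $\df_E(p,q)$ be the least defect of a walk from $p$ to $q$. Enlarging $E$ cannot increase defects. By the triangle inequality, a subwalk of $W$ has defect at most $\df_E(W)$, and revealing new terminals does not change $\df_E(p,q)$.

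\begin{definition}[Shadows]
An edge $pq$ of level $i$ is \emph{shadowed by $E$} if $\df_{E_{<2^i}}(p,q)<2^{i-13}$. A set $E$ is \emph{exposed} if none of its edges is shadowed by $E$.
\end{definition}

\begin{example}
On the line, let $E$ consist of the edges from $i/m$ to $(i+1-\eta)/m$ for $0\le i<m$. Then $\df_E(0,1)=\eta$. For small $\eta$ the edge from $0$ to $1$ is shadowed. It can be replaced at cost $\eta$, using $m$ new edges.
\end{example}

\paragraph{A reference partition.} The following partition is used only in the analysis.

\begin{proposition}\label{prop:reference}
For every $t$ there is a partition $\Pi_t$ of $X_t$, with each pair inside a part, that has the following properties (proof in Appendix \ref{app:reference}).
\begin{enumerate}[label=(\roman*)]
\item $\sum_{C\in\Pi_t}\mst(C)\le6\,\OPT_t$.
\item Distinct parts satisfy $d(C,C')\ge\min(\omega(C),\omega(C'))$.
\item Suppose a walk has its ends $p,q$ in one part and its interior vertices outside that part. Then $d(p,q)\le3g$, where $g$ is the total length of its steps between different parts, provided it has an interior vertex.
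\end{enumerate}
\end{proposition}

\paragraph{Closed partitions.} The algorithm keeps the set $H$ of all edges it has ever bought, including deleted ones. It also keeps a partition of the terminals into \emph{classes}, with each pair and each edge of $H$ inside a class. For $p,q$ in a class $A$, let $\delta_\tau(p,q)$ be the least value of $\gap_{H_{<\tau}}(W)$ over walks $W$ from $p$ to $q$ that stay \emph{inside $A$}. This is a pseudometric on $A$.

\begin{definition}[Closed partitions]
The partition into classes is \emph{closed} if
\begin{enumerate}[label=(C\arabic*)]
\item distinct classes satisfy $d(A,A')\ge\min(\omega(A),\omega(A'))$, and
\item $\delta_\tau(p,q)\le6\,\df_{H_{<\tau}}(p,q)$ for all $\tau$ and all $p,q$ in a common class.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:closure}
In polynomial time one can merge classes so that the partition becomes closed. For any present or future step $t$, if each class lay in a part of $\Pi_t$ beforehand, then the same holds afterwards.
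\end{proposition}
\begin{proof}
If (C1) fails, merge $A$ and $A'$. They lie in one part by Proposition \ref{prop:reference} (ii).

Suppose (C2) fails for $p,q\in A$ and $\tau$. Put $E=H_{<\tau}$, and find a walk $W$ from $p$ to $q$ of least defect by a shortest path computation. Call a subwalk \emph{loose} if the distance between its ends is at most three times its $\gap_E$. Call a position of $W$ \emph{anchored} if it is not interior to a loose subwalk. Merge into $A$ the classes of all anchored positions.

This merge respects $\Pi_t$. A position outside the part containing $A$ is interior to a subwalk as in Proposition \ref{prop:reference} (iii). That subwalk is loose, because no edge of $E$ joins different parts.

Now let $W'$ visit only the anchored positions. Every step of $W$ that is outside $E$, or has an unanchored end, belongs to a loose subwalk. So $\gap_E(W')$ is at most the total length of the steps covered by loose subwalks. A minimal family of loose subwalks covering these steps splits into two families of step-disjoint subwalks. By the triangle inequality, each of the two has total length at most
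\[3\,\gap_E(W)+\len(W)-d(p,q)\le3\,\df_E(W).\]
Hence (C2) now holds for $p,q,\tau$, which means that $A$ has grown. We repeat until the partition is closed. Only $|H|+1$ values of $\tau$ need to be tested.
\end{proof}

\section{Requests and the edges they buy}\label{sec:requests}

Section \ref{sec:alg} gives the algorithm, and Section \ref{sec:basic} establishes its basic properties.

\subsection{The algorithm}\label{sec:alg}

A \emph{request} is a tuple $(x,y,\tau,b)$, where $x,y$ are terminals and $b\le\tau$ are powers of two. It asks that $x$ and $y$ be connected in $H_{<\tau}$ at a cost below the \emph{budget} $b$. To \emph{serve} it, choose a simple walk from $x$ to $y$ that attains $\delta_\tau(x,y)$. Its steps outside $H_{<\tau}$ are called \emph{hops}. We buy them, adding them to $H$ and to the current solution $F$. A hop of level $j$ is \emph{minor} if $b\ge2^{j+10}$.

After serving $(x,y,\tau,b)$ we issue three kinds of requests.
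\begin{description}
\item[Net requests.] For each level $i$ we keep a set $\Net_i$, initially empty, and put $\rho_i=2^{i-17}$. Consider in turn each endpoint $z$ of a new hop of level $i$. If $\nu_i(z)$ is undefined, set it to a point of $\Net_i$ at distance less than $\rho_i$ from $z$, first adding $z$ to $\Net_i$ if there is none. Issue $(z,\nu_i(z),\rho_i,\rho_i)$.
\item[Contact requests.] Consider each $j$ with $2^{j+10}\le b$, and take $H$ and $F$ as they were before the purchase. A component of $H_{<\tau}$ is \emph{$j$-met} if it contains an endpoint $z'$ of a minor level-$j$ edge of $F$, and $d(z,z')<2^{j+2}$ for an endpoint $z$ of a new hop. If at least two components are $j$-met, choose such $z,z'$ for each of them and issue the \emph{$j$-contact} $(z,z',2^{j+2},2^{j+2})$.
\item[Repair requests.] Consider each edge $pq\in H$ that is shadowed by $H$ and is not yet \emph{retired}. Declare it retired and issue $(p,q,2^i,2^{i-10})$, where $i$ is its level.
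\end{description}
When the pair $u_t,v_t$ arrives, the algorithm proceeds as follows.
\begin{description}
\item[(Stage 1):] Put each new terminal in its own class, and merge the classes of $u_t$ and $v_t$. Issue the \emph{arrival request} $(u_t,v_t,b,b)$, where $b$ is the least power of two exceeding $d(u_t,v_t)$.
\item[(Stage 2):] While requests are pending, close the partition and then serve a pending request of \emph{least} budget.
\item[(Stage 3):] If $F$ contains retired edges, delete one of \emph{highest} level from $F$.
\end{description}

\subsection{Basic properties}\label{sec:basic}

\begin{lemma}\label{lem:valid}
When $(x,y,\tau,b)$ is served, $x$ and $y$ lie in one class $A$, and $\delta_\tau(x,y)<b\le2\omega(A)$. Every $j$-met component lies in $A$.
\end{lemma}
\begin{proof}
We use induction, noting that classes and $H$ only grow. The first assertion is clear for arrival requests. By induction, an edge of level $i$ lies in a class of width at least $2^i$, and of width at least $2^{i+9}$ if it is minor. The first assertion for net requests therefore follows from (C1). For repair requests it follows from (C2), since $6\cdot2^{i-13}<2^{i-10}$. For contacts it follows from the second assertion for the issuing request. Finally, the points $z,z'$ that witness a $j$-met component lie in classes of width at least $2^{j+9}$, so (C1) gives the second assertion.
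\end{proof}

Thus the hops of a request have total length less than $b\le\tau$, and they did not belong to $H$. No edge is bought twice, and a request that buys nothing issues nothing, so Stage 2 terminates. By Proposition \ref{prop:closure}, up to step $t$ each class lies in a part of $\Pi_t$.

At the end of a step, the ends of a retired edge are joined by edges of $H$ of lower level. By induction on the level, they are joined by unretired edges of lower level, and these belong to $F$. In particular, $F_t$ is feasible.

\begin{proposition}\label{prop:structure}
\begin{enumerate}[label=(\roman*)]
\item Immediately after a request is served, none of its hops is shadowed by $H$.
\item For each $i$, the pairs $\nu_i(p)\nu_i(q)$, where $pq$ ranges over the level-$i$ edges of $H$, form a forest on $\Net_i$ without loops or parallel edges.
\end{enumerate}
\end{proposition}
\begin{proof}
Below, $\delta_\tau$ refers to the moment before the purchase. The $\delta_\tau$-distance between two vertices of the chosen walk equals the total length of the hops between them.

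(i) Suppose that a walk $W$ witnesses that the level-$i$ hop $e$ is shadowed. The hop $e$ splits the vertices of the chosen walk into an earlier and a later set; orient $W$ from the earlier end of $e$. Let $p$ be the last vertex of $W$ in the earlier set, and $q$ the next vertex of $W$ in the later set. The subwalk from $p$ to $q$ uses no new hop of level below $i$. Then (C2) gives $|e|\le\delta_\tau(p,q)<6\cdot2^{i-13}$, a contradiction.

(ii) Suppose there is a cycle, and consider the last request that bought one of its edges. Its budget exceeds $2^i$, so the net requests of all earlier level-$i$ edges have been served. Removing its hops cuts the cycle into arcs of earlier edges, some of which may be single points. Each arc joins $\nu_i(z)$ to $\nu_i(z')$ for two hop endpoints $z,z'$. We have $\delta_\tau(z,z')<2\rho_i$. This is clear for a one-point arc. Otherwise the ends of the arc are connected in $H_{<\tau}$, and by (C1) they lie in the class of the request. Now let $z$ be the start of the first hop of the chosen walk that lies on the cycle. The corresponding $z'$ comes after this hop, so $\delta_\tau(z,z')\ge2^i$, a contradiction.
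\end{proof}

\section{Fibers and the competitive ratio}\label{sec:fibers}

In this section we fix a step $t$, write $\OPT=\OPT_t$, and prove that $w(F_t)=O(\OPT)$. The optimum enters only through the following result.

\begin{theorem}[Exposed sets are light]\label{thm:exposed}
Every exposed set of edges bought by step $t$ has length $O(\OPT)$ (proof in Appendix \ref{app:exposed}).
\end{theorem}

\subsection{Two slices of the treegram}

Let $0\le s\le s'\le t$. The \emph{window} $(s,s']$ consists of steps $s+1,\ldots,s'$. We use four counts:
\begin{itemize}
\item $P_j(s)$ is the number of level-$j$ edges in $F_s$;
\item $N_j(s,s')$ is $P_j(s)$ plus the number of level-$j$ edges bought in the window, and $N_{\ge j}=\sum_{i\ge j}N_i$;
\item $Q_j(s,s')$ is the number of requests of budget at least $2^{j+10}$ in the window;
\item $R_j(s,s')$ is the number of $j$-contacts in the window.
\end{itemize}
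We first slice along an increasing curve.

\begin{lemma}[Fibered bound]\label{lem:fiber}
Let $(s_a)_{a\in\mathbb Z}$ be a nondecreasing sequence in $\{0,\ldots,t\}$. For every $h\ge0$,
\[\sum_a2^a\,N_{a+h}(s_a,s_{a+1})=2^{-h}\cdot O(\OPT).\]
\end{lemma}
\begin{proof}
Let $E$ be the set of all edges counted, and let $e\in E$ have level $a+h$. All lower-level edges of $E$ were bought by step $s_a$. If $e$ was bought after step $s_a$, then they do not shadow it, by Proposition \ref{prop:structure} (i). The same holds if $e$ was unretired at the end of step $s_a$. In this lemma and its applications we count only such edges; that is, we require that $F_{s_a}$ contain no retired edge of level at least $a$. Then $E$ is exposed, and Theorem \ref{thm:exposed} applies.
\end{proof}

We call a sequence \emph{clean} if it meets this requirement for all $a$; Lemma \ref{lem:fiber} is asserted for clean sequences only. The second slice is horizontal.

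\begin{lemma}[Elder-rule count]\label{lem:contacts}
For every window $(s,s']$ and every $j$,
\[R_j\le6N_{\ge j+10}+2\min\bigl(N_j,\ P_j(s)+Q_j\bigr).\]
In particular, $R_j\le6N_{\ge j}$.
\end{lemma}
\begin{proof}
Let $G$ be the growing graph that starts as $F_s$ and receives the edges bought in the window one at a time. Edges deleted by step $s$ have been repaired, so $G_{<\tau}$ and $H_{<\tau}$ always have the same components. Call an edge \emph{high} if its level is at least $j+10$. A \emph{block} is a component of $G_{<2^{j+10}}$.

Let $Z$ contain both ends of every high edge that is ever in $G$, one end of each level-$j$ edge of $F_s$, and the point $x$ of each request $(x,y,\tau,b)$ in the window that buys a minor level-$j$ edge. Then
\[|Z|\le2N_{\ge j+10}+\min(N_j,P_j(s)+Q_j).\]
A block that is connected to $Z$ in $G$ meets $Z$, since a path can leave it only by a high edge. Every minor level-$j$ edge of $G$ is connected to $Z$ once its request has been served.

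Consider a request with threshold $\tau$ that issues $m\ge2$ $j$-contacts. Its \emph{period} lasts from its purchase until all these contacts are served. Every other request served in the period has budget at most $2^{j+2}$. Hence different periods are disjoint, and all edges bought in the period are shorter than $\tau$. By its end, the $m$ components that were $j$-met are connected in $G_{<\tau}$. So at least $m-1$ edges bought in the period join two components of $G_{<\tau}$ that each contain a $j$-met component. Such an edge is high, or it joins two blocks that meet $Z$. By Lemma \ref{lem:elder}, the sum of $m-1$ over all periods is at most $N_{\ge j+10}+|Z|$. Finally, $m\le2(m-1)$.
\end{proof}

\subsection{The cost of the solution}

\begin{proof}[Proof of the competitive ratio in Theorem \ref{thm:upper}]
Let $s_a$ be the last $s\in\{0,\ldots,t\}$ such that $F_s$ has no retired edge of level at least $a$. This sequence is nondecreasing and clean, and it equals $t$ for large $a$. Call $(s_a,s_{a+1}]$ \emph{epoch $a$}. By Stage 3, every step in $(s_a,t]$ deletes an edge of level at least $a$. In particular $s_{a+1}-s_a\le N_{\ge a}(s_a,s_{a+1})$, and Lemma \ref{lem:fiber} gives
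\begin{equation}\label{eq:time}
\sum_a2^a(t-s_a)=2\sum_a2^a(s_{a+1}-s_a)=O(\OPT).
\end{equation}
Define the finite quantities
\begin{align*}
V&=\sum_j2^jN_j(s_j,t),& V^+&=\sum_j2^jN_{\ge j+10}(s_j,t),\\
Q&=\sum_j2^jQ_j(s_j,t),& R&=\sum_j2^jR_j(s_j,t).
\end{align*}
Then $w(F_t)\le2V$. A request in epoch $a$ is \emph{cheap} if its budget is at most $2^{a+2}$. Let $L$ be the total budget of all cheap requests, and let $q_a$ be the number of other requests in epoch $a$. Put $\eta=1/512$, and write $\alpha\preceq\beta$ for $\alpha\le\beta+O(\OPT)$.

\subparagraph{Claim 1} [$\sum_a2^aq_a\preceq0$.]
Every edge gives rise to at most three net and repair requests, each with budget at most $2^{-10}$ times its length. A $j$-contact in epoch $a$ is cheap unless $j>a$. With all counts taken over epoch $a$, Lemma \ref{lem:contacts} gives
\[q_a\le(s_{a+1}-s_a)+3N_{\ge a}+\sum_{j>a}6N_{\ge j}\le\sum_{h\ge0}(4+6h)N_{a+h}.\]
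Now apply Lemma \ref{lem:fiber}. \hfill$\square$

\subparagraph{Claim 2} [$V^+\preceq\eta V$, \ $Q\preceq\eta L$, \ $R\preceq6V^++2Q$, \ and \ $L\preceq12V^++4R$.]
Cutting a window into epochs gives
\[N_{j+h}(s_j,t)\le N_{j+h}(s_{j+h},t)+\sum_{a=j}^{j+h-1}N_{j+h}(s_a,s_{a+1}).\]
By Lemma \ref{lem:fiber}, $\sum_j2^jN_{j+h}(s_j,t)\le2^{-h}(V+h\cdot O(\OPT))$. Summing over $h\ge10$ proves the first inequality.

A request of budget $b$ in epoch $a$ is counted in $Q_j(s_j,t)$ exactly when $j\le a$ and $2^{j+10}\le b$. It contributes $\min(2^{a+1},\eta b)$ to $Q$. So Claim 1 gives the second inequality. The third follows from Lemma \ref{lem:contacts}, because $\sum_j2^jP_j(s_j)\preceq0$ by Lemma \ref{lem:fiber}.

A cheap request of budget $2^{j+2}$ occurs after step $s_j$. Sorting by kind, there are at most $(t-s_j)+3N_{\ge j+10}(s_j,t)+R_j(s_j,t)$ of these. With \eqref{eq:time}, this proves the fourth inequality. \hfill$\square$

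\subparagraph{Claim 3} [$V\preceq L+10(Q+R)$.]
Let $Y$ consist, for all $j$, of the level-$j$ edges bought in $(s_{j+1},t]$. Lemma \ref{lem:fiber} gives $V\preceq w(Y)$. No edge of $Y$ is deleted by step $t$, since all deletions after step $s_{j+1}$ have level greater than $j$. We discard two sets of edges from $Y$ and show that the rest is exposed.

Call a request in epoch $a$ \emph{large} if its budget exceeds $2^{a+10}$. First discard the edges of $Y$ bought by requests that are not large. Their length is at most $L+2^{10}\sum_a2^aq_a\preceq L$. An edge of $Y$ bought in epoch $a$ or earlier has level less than $a$. Hence all remaining edges are minor.

Call a remaining edge $e$ a \emph{$j$-intruder} if its level is below $j$ and it has an endpoint at distance less than $2^{j+2}$ from an endpoint of a remaining level-$j$ edge $f$ bought by an earlier request. The request that buys $e$ then occurs after step $s_j$ and has budget at least $2^{j+10}$. Since $f$ is minor and still in $F$, the component of $f$ is $j$-met.

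Fix this request and this component. Consider the first and last hop endpoints on the chosen walk that witness that the component is $j$-met. By Lemma \ref{lem:valid}, their $\delta_\tau$-distance is less than $8\cdot2^j$. The hops between them therefore have total length less than $8\cdot2^j$. Allowing one further hop on either side, the corresponding $j$-intruders have total length at most $10\cdot2^j$. The number of components $j$-met by a request exceeds the number of its $j$-contacts by at most one. Thus all intruders together have length at most $10(Q+R)$. Discard them too.

Let $Y'$ be what is left, and suppose that $Y'$ shadows a level-$j$ edge $f\in Y'$. The witnessing walk is shorter than $2^{j+2}$. By Proposition \ref{prop:structure} (i), it uses a lower-level edge of $Y'$ bought by a later request than $f$. That edge is a $j$-intruder, a contradiction. So $Y'$ is exposed, and $w(Y')\preceq0$ by Theorem \ref{thm:exposed}. \hfill$\square$

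\medskip
Claim 2 gives $R\preceq\eta(6V+2L)$ and $L\preceq\eta(36V+8L)$. Claim 3 then gives $V\preceq\eta(96V+38L)$. Therefore $V+L\preceq\frac{132}{512}(V+L)$, and so $V=O(\OPT)$.
\end{proof}

\section{Bursts of changes are unavoidable}\label{sec:lower}

We prove Theorem \ref{thm:lower}. Pairs arrive in phases, from short to long. Each phase has so few pairs that the algorithm can hardly alter what it built at finer scales. We first analyze a game in which it cannot alter anything.

\paragraph{A covering game.} Fix an even integer $M$ and a number $T$ of phases. Put $\ell_j=M^{2(j-T)}$ for $0\le j\le T$. The \emph{$j$-cells} are the intervals $[i\ell_j,(i+1)\ell_j)\subseteq[0,1)$. In phase $j\ge1$ we select some $j$-cells. The opponent then chooses a union $K_j$ of $(j-1)$-cells, such that $K_1\cup\dots\cup K_j$ contains the left or the right half of each selected cell. For subsets of $[0,1)$, $|\cdot|$ denotes Lebesgue measure.

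A $j$-cell is \emph{broken} if it is not contained in $K_1\cup\dots\cup K_j$. Let $B_j(I)$ be the total measure of the broken $j$-cells inside $I$. For $i>j$, the set $K_i$ contains every $j$-cell that it meets. Consequently, for any union $J$ of $j$-cells,
\begin{equation}\label{eq:cover}
J\subseteq K_1\cup\dots\cup K_{j'}\quad\Longrightarrow\quad\sum_{j<i\le j'}|K_i\cap J|\ge B_j(J).
\end{equation}
Let $T_0=1$ and $T_c=(4c+6)(T_{c-1}+1)$.

\begin{lemma}\label{lem:game}
Let $I$ be a $(j+T_c)$-cell with $B_j(I)\ge\frac34|I|$. We can select cells inside $I$ during phases $j+1,\ldots,j+T_c$, with union $U$, so that
\[\sum_{j<i\le j+T_c}|K_i\cap I|\ge\tfrac1{16}\max(|I|,\ c\,|U|).\]
\end{lemma}
\begin{proof}
For $c=0$ select $I$. Either half $J$ has $B_j(J)\ge|I|/4$, so \eqref{eq:cover} applies.

Let $c\ge1$, and normalize measures so that $|I|=1$. Play $4c+6$ rounds of $T_{c-1}+1$ phases each. Consider round $g$, which starts after some phase $p$. Call the $(p+T_{c-1})$-cells in $I$ \emph{children}, and the cells one level higher \emph{parents}. A parent $J$ is \emph{full} if $B_p(J)\ge\frac78|J|$. At least half of the children of a full parent satisfy the hypothesis for $c-1$. In each full parent, activate exactly half of the children, all satisfying this hypothesis. Play the strategy for $c-1$ in all active children simultaneously.

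Let $\beta_g=B_p(I)$, and let $\phi_g$ be the total measure of the full parents. Split the cost $\sum_i|K_i\cap I|$ of the round into the part $x_g$ inside active children and the remainder $y_g$. By induction,
\[\sum_gx_g\ge\tfrac1{16}(c-1)|U|\qquad\text{and}\qquad\sum_gx_g\ge\tfrac1{32}\sum_g\phi_g.\]
If $\sum_gy_g\ge\frac1{16}$, the first inequality completes the proof. Assume otherwise.

Give a parent $J$ the value $B_p(J)$ if it is full, and $\frac87B_p(J)$ if not. Its value is at most $|J|$. If $J$ is broken at the end of the round, it contributes $|J|$ to $\beta_{g+1}$. If not, apply \eqref{eq:cover} to its inactive children: $J$ contributes at least $\frac38$ of its value to $y_g$. Therefore
\[\beta_{g+1}\ge\beta_g+\tfrac17\max(\beta_g-\phi_g,0)-\tfrac83y_g.\]
Since $\beta_1\ge\frac34$, we get $\beta_g\ge\frac34-\frac16>\frac12$ for all $g$. Since $\beta_g\le1$ also holds after the last round, we get $\sum_g(\beta_g-\phi_g)\le7(\frac14+\frac16)<3$. Thus $\sum_g\phi_g\ge2c$, and $\sum_gx_g\ge c/16$.
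\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $c=33C$, $T=T_c=2^{O(C\log C)}$ and $M=128T(r+C)$. Suppose the algorithm is $C$-competitive. Play Lemma \ref{lem:game} on $[0,1)$. For each selected cell, present the pair formed by its left endpoint and its midpoint. Phase $j$ has at most $1/\ell_j$ pairs, so there are at most $M^{2T}$ in all. Joining consecutive terminals within each component of $U$ shows that $\OPT\le|U|\le1$ at all times. So the algorithm's solution always has length at most $C$.

We define the opponent's moves from the solution at the end of phase $j$. Call an edge of this solution \emph{long} if it is longer than $M\ell_j$. There are at most $C/(M\ell_j)$ long edges. Let $E_j$ consist of the other edges that are not in $E_1\cup\dots\cup E_{j-1}$. View edges as closed intervals. Let $K_j$ be the union of the $(j-1)$-cells that meet an edge of $E_j$ and the $j$-cells that contain an endpoint of a long edge.

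This move is legal. Suppose a selected cell contains no endpoint of a long edge. Follow the path that serves its pair from the midpoint until it leaves the interior of the cell. These edges lie in $E_1\cup\dots\cup E_j$ and cover one half of the cell.

An edge of $E_j$ was inserted in phase $j$ or was long after phase $j-1$. So $E_j$ has at most $r/\ell_j+C/(M\ell_{j-1})$ edges, and
\[|K_j|\le w(E_j)+2r/M^2+4C/M.\]
At most $2r/\ell_{j+1}$ edges are deleted after phase $j$. Thus all of $E_j$, except for length at most $2r/M$, survives to the end. The sets $E_j$ are disjoint, so the final solution has length at least
\[\sum_j|K_j|-\frac{4T(r+C)}M=\sum_j|K_j|-\frac1{32}\ge\frac1{32}\max(1,c|U|)>C|U|.\]
This contradicts $C$-competitiveness.
\end{proof}

\section{Computation and comparison}\label{sec:comp}

\subsection{Insertions and running time}

\begin{proof}[Proof of the remaining assertions of Theorem \ref{thm:upper}]
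By Proposition \ref{prop:structure} (ii), at most $|\Net_i|$ edges of level $i$ are bought in $n$ steps. Let $\mathcal T$ be a minimum spanning tree of $X_n$, with its edges viewed as segments. Each point of $\Net_i$ is an end of a level-$i$ edge, so its component in $\mathcal T_{<2^{i+1}}$ has length at least $2^i$. The open balls of radius $\rho_i/2$ around these points in $\mathcal T_{<2^{i+1}}$ are disjoint, and each has length at least $\rho_i/2$. Therefore
\[\sum_i|\Net_i|\le\sum_{e\in\mathcal T}\ \sum_{i:\,2^{i+1}>|e|}2^{18-i}|e|\le2^{20}\cdot2n.\]
So $O(n)$ requests buy anything. Each issues polynomially many further requests, since only levels that occur in $F$ can produce contacts. Serving a request and testing for shadows are shortest path computations, and Proposition \ref{prop:closure} handles the partition.
\end{proof}

\subsection{Comparison with other algorithms}

Table \ref{tab} compares the guarantees. As a by-product of the worst-case bound, the total number of changes drops from $O(n\log n)$ to $O(n)$. By Theorem \ref{thm:lower}, the last entry in the last row cannot be made $n^{o(1)}$.

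\begin{table}[h]
\centering
\caption{Online algorithms for $n$ arrivals. A dash means that no separate bound is claimed.}\label{tab}
\small
\begin{tabular}{lcccc}
\hline
& Ratio & Total changes & Deletions per step & Insertions per step\\ \hline
Trees \cite{GGK} & $O(1)$ & $O(n)$ & $1$ & $2$\\
Forests \cite{BC} & $O(\log n)$ & -- & $0$ & --\\
Forests \cite{LMST} & $O(1)$ & $O(n\log n)$ & -- & --\\
Forests (Theorem \ref{thm:upper}) & $O(1)$ & $O(n)$ & $1$ & $O(n)$\\ \hline
\end{tabular}
\end{table}

\section{Discussion}\label{sec:disc}

We leave three questions.
\begin{enumerate}
\item \textbf{The ratio with few swaps.} Theorem \ref{thm:lower} rules out a constant ratio with $O(1)$ changes per arrival, but we do not prove a matching upper bound. What is the best deterministic ratio in this model?
\item \textbf{Constants.} The ratio in Theorem \ref{thm:upper} is a very large constant. How small can it be with one deletion per arrival?
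\item \textbf{Other requirements.} Does one deletion per arrival suffice for prize-collecting Steiner forest, or for forests defined by proper cut requirements?
\end{enumerate}

\appendix

\section{Missing details from Section \ref{sec:classes}}\label{app:reference}

\begin{proof}[Proof of Proposition \ref{prop:reference}]
Let $\Phi(C)$ be the largest perimeter $d(z,z')+d(z',z'')+d(z'',z)$ of three points of $C$, not necessarily distinct. Thus $\Phi(C)$ is at least twice the diameter of $C$. Among partitions that keep each pair together, let $\Pi_t$ minimize
\[\Psi=\sum_C\bigl(\mst(C)+\Phi(C)+3\omega(C)\bigr).\]
We have $\Phi\le2\,\mst$ and $\omega\le\mst$. Comparing with the components of an optimal forest gives (i).

Merge two parts at distance $g$. The sum of the $\mst$ terms grows by at most $g$, and by the triangle inequality the sum of the $\Phi$ terms grows by at most $2g$. The sum of the widths drops by the smaller width. Minimality gives (ii).

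For (iii), let $C_0$ be the part containing $p$ and $q$. Erase loops from the sequence of parts visited in between. We obtain a cycle of distinct parts $C_0,\ldots,C_m$, joined by steps of total length at most $g$. Let $p_i,q_i$ be the points where the cycle enters and leaves $C_i$, and put $\lambda_i=d(p_i,q_i)$. Then $\lambda_0=d(p,q)$.

Take three points in the union of these parts. We bound their perimeter by a closed walk around the cycle that visits all of them. If $C_i$ contains at most one of the points, we can cross it from $p_i$ to $q_i$, visiting that point, with length at most $\Phi(C_i)-\lambda_i$. If it contains two, say $z,z'$, then the average length of the walks $p_izz'q_i$ and $p_iz'zq_i$ is the average perimeter of $p_izz'$ and $q_izz'$. So one of the walks has length at most $\Phi(C_i)$. If it contains all three, their perimeter is at most $\Phi(C_i)$ directly. In every case there is an index $k$ such that the perimeter is at most
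\[\sum_i\Phi(C_i)+g-\sum_{i\ne k}\lambda_i.\]
Moreover $\sum_{i\ne k}\lambda_i\ge\lambda_0-g$. This is trivial for $k\neq0$ and is the triangle inequality for $k=0$. Hence merging $C_0,\ldots,C_m$ raises the $\Phi$ terms by at most $2g-\lambda_0$. It raises the $\mst$ terms by at most $g$, and does not raise the widths. Minimality gives $\lambda_0\le3g$.
\end{proof}

\section{Missing details from Section \ref{sec:fibers}}\label{app:exposed}

\begin{proof}[Proof of Theorem \ref{thm:exposed}]
The \emph{nodes} of a level-$i$ edge $pq$ are $\nu_i(p)$ and $\nu_i(q)$. An edge and its nodes lie in one part of $\Pi_t$, and subsets of exposed sets are exposed. By Proposition \ref{prop:reference} (i), it suffices to prove $w(E)=O(\mst(C))$ for an exposed set $E$ inside one part $C$, all of whose levels are congruent modulo a constant $k$ chosen below. Let $n_i$ be the number of level-$i$ edges of $E$.

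We maintain a tree $\mathcal T$ on a subset of $C$. An edge $e$ of $\mathcal T$ has \emph{price} $2|e|$, except that an edge of $E$ may be \emph{discounted} to price $|e|$. Initially $\mathcal T$ is a minimum spanning tree of $C$ without discounts. Fix $z_0\in C$, and process the levels with $n_i>0$ in increasing order. When level $i$ begins, $\mathcal T$ contains $z_0$ and the nodes of all edges of $E$ of level at least $i$, and only lower-level edges are discounted.

\paragraph{Processing one level.} Put $\rho=\rho_i$ and $D=2^{17}$, so that $2^i=D\rho$. By Proposition \ref{prop:structure} (ii), the level-$i$ edges of $E$ form a forest on their nodes. Rooting it assigns to each edge one of its nodes as a \emph{private} node, different edges receiving different nodes. Call a node \emph{heavy} if its degree in this forest exceeds $208D$. There are at most $n_i/(104D)$ heavy nodes.

Let $S_0$ consist of $z_0$ and the nodes of all higher-level edges of $E$. We maintain a set $S$, initially $S_0$ together with the heavy nodes, and a set $N$, initially all nodes of the level-$i$ edges of $E$. Distinct points of $N$ are at distance at least $\rho$. All level-$i$ edges start \emph{live}, and removing a node from $N$ kills its edges. Before each move we prune $\mathcal T$ to the smallest subtree containing $S\cup N$. Both ends of a discounted level-$i$ edge will always be in $S$.

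\emph{Move 1.} If removing some $x\in N\setminus S$ from $N$ and pruning saves at least $\rho/4$, do so.

Suppose Move 1 is unavailable. Let $\mathcal T'$ be the smallest subtree containing $S$. The \emph{foot} $x'$ of $x\in N$ is the vertex of $\mathcal T'$ nearest to $x$ along $\mathcal T$. Distinct nodes have distinct feet. Otherwise, root the tree hanging from a common foot at that foot, and take a deepest vertex with at least two nodes among its descendants, itself included. Each node strictly below it is a leaf, joined to it by a path of price less than $\rho/4$. Then two nodes are closer than $\rho$, which is impossible. It follows that each node is joined to its foot at price less than $\rho/4$. Hence paths between distinct feet have price at least $\rho/2$.

Call the points of $S$ and the branch vertices of $\mathcal T'$ \emph{special}. They cut $\mathcal T'$ into fewer than $2|S|$ paths. A node is \emph{deep} if the path from its foot to every special vertex has price greater than $6\cdot2^i$. At most $4|S|(12D+1)\le52D|S|$ nodes are not deep.

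\emph{Move 2.} Suppose that a live edge $e=pq$ has a deep private node $x=\nu_i(p)$, and let $y=\nu_i(q)$. If the path from $x'$ to $y'$ has price at most $6\cdot2^i$, delete its edges. Otherwise delete the edges of its shortest initial portion of price greater than $6\cdot2^i$. No interior vertex of the deleted portion is special. Discard these vertices and the trees hanging from them. This removes at most $12D$ nodes from $N$, none of them in $S$. Reconnect the two remaining pieces by the walk $x,p,q,y$ with $e$ discounted, and pass to a spanning tree. Add $p,q$ to $S$ and kill $e$.

The added price is at most $|e|+4\rho$. If the deleted price exceeds $6\cdot2^i$, we save more than $\rho/4$. Otherwise the old path from $x$ to $y$ contains no vertex of $S$, so its discounted edges all have level below $i$. Extend it by undiscounted steps to a walk from $p$ to $q$. Since $E$ is exposed, this walk has price at least $|e|+2^{i-13}=|e|+16\rho$. The deleted price is therefore at least $|e|+16\rho-4\rho-\rho/2$. Again we save more than $\rho/4$.

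\paragraph{Counting moves.} Each move saves at least $\rho/4=2^{i-19}$, so the level ends after some number $m_i$ of moves. A move kills $O(1)$ edges, since it removes no heavy node. At the end, the private node of every live edge is not deep. So the number of live edges is at most
\[52D|S|\le52D(|S_0|+2m_i)+n_i/2.\]
Hence $n_i\le c_1(m_i+|S_0|)$ for an absolute constant $c_1$ that does not depend on $k$.

The initial price is $2\,\mst(C)$, so $\sum_i2^im_i\le2^{20}\mst(C)$. At level $i$ we have $|S_0|\le1+2\sum_{i'>i}n_{i'}$. The values $2^i$ of the processed levels sum to at most $2\,\mst(C)$. Since these levels differ by multiples of $k$,
\[\sum_i2^in_i\le c_1(2^{20}+2)\,\mst(C)+c_12^{2-k}\sum_i2^in_i.\]
Choose $k$ with $2^k\ge8c_1$. Then $w(E)\le2\sum_i2^in_i=O(\mst(C))$.
\end{proof}

\end{document}
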